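# A SHORT PROOF THAT $\mathcal L_{\infty,\aleph_\epsilon}(\mathrm{d.q.})$ DETERMINES THE $\aleph_\epsilon$-SATURATED MODELS OF A SUPERSTABLE NDOP THEORY

Claude

*Autonomous unpublished manuscript*

## Introduction

The structure theorem of [Sh:c, X] describes an $\aleph_\epsilon$-saturated model of a superstable NDOP theory by a tree of submodels. Harrington asked for invariants of a more finitary kind, and Shelah supplied them in [Sh 401]. For countable $T$, such a model is determined by its theory in $\mathcal L_{\infty,\aleph_\epsilon}(\mathrm{d.q.})$, a logic which quantifies over algebraic closures of finite sets and can express dimensions. Bouscaren and Hrushovski [BH] showed that saturation cannot be omitted. Shami and Shelah [ShSh] applied the theorem to rigid models, and Laskowski and Shelah [LSh] reworked and generalized the decomposition theory behind it. The only proof of the theorem that I know of is Shelah's.

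We give a short proof, which also covers the back-and-forth form of the theorem and does not need $T$ to be countable. Shelah compares decomposition trees, defines types by induction on the ordinals, and approximates two trees of countable models in $\omega$ stages, pruning them on the way. Here there are no decompositions. The isomorphism is a maximal partial map, and each extension step uses a single non-orthogonality class of regular types. The main point is that a map which is correct above a class $p$ stays correct however we extend it to parameters orthogonal to $p$. This is read off from one maximal submodel independent of the parameters.

Several ideas are borrowed. Recording only what lies above a given type is Shelah's idea, and 1.14 takes the place of his addition theorem. The exchange of two independent copies in 1.14, and the device in 1.9(2), come from his proof of that theorem. Our cones are a variant of his sets $\mathcal P\binom BA$ and of the relation "lies above" in [LSh]. Maximal independent submodels are a standard tool, used in both [ShSh] and [LSh]. The semi-regular analysis behind 1.8(1) is from [Sh:c]. It appears in [Sh 401, §2] in bounding the quantifier depth for shallow theories, a refinement not treated here.

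The reader needs the forking calculus and the textbook facts listed in 1.5, 1.6 and 2.1. No result of [Sh 401] or [LSh] is used.

The theorem is 1.4. Good maps are defined in 1.10, obtained from the hypothesis in 1.12, and extended in 1.14. The isomorphism is built in 1.15–1.17. In §2 we prove the routine Claim 1.8. The appendix comments on the wording of the hypothesis.

**Notation.** We work in $\mathfrak C^{\rm eq}$.

- $XY$ is $X\cup Y$, $Y/X$ is the strong type of $Y$ over $X$, and $Y\downarrow_XZ$ denotes independence.
- An *$\epsilon$-set* is the algebraic closure of a finite set. Its subsets are *$\epsilon$-finite*. The letters $A,B,C$ denote $\epsilon$-sets.
- An *a-model* is an $\aleph_\epsilon$-saturated model, that is, one realizing all strong types over its finite subsets. The letters $D,E,K,M,N$ denote a-models.
- *a-prime* means $\aleph_\epsilon$-prime, and $E[Y]$ is an a-prime model over $EY$. The type $c/X$ is *a-isolated* if $c/X_0\vdash c/X$ for some finite $X_0\subseteq X$.
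- $r,s$ are stationary types, $r|X$ is the parallel type over $X$, and $r^{(n)}$ is the $n$-th free power. A *Morley sequence* of $r$ is an independent set of realizations of $r$.
- $Y$ *dominates* $Z$ over $X$ if $W\downarrow_XY$ implies $W\downarrow_XZ$. Sets dominating each other are *equidominant*.
- A *class* is a non-orthogonality class of stationary regular types. The letters $p,q$ denote classes, and $R(X)$ is the set of classes not orthogonal to $X$.

## §1 $\aleph_\epsilon$-saturated models

**1.1 Definition.** 1) $\mathcal L_{\infty,\aleph_\epsilon}$ is generated from the first order formulas by negation, arbitrary conjunctions, and quantification over a possibly infinite tuple required to lie in the algebraic closure of a finite tuple.

2) $\mathcal L_{\infty,\aleph_\epsilon}(\mathrm{d.q.})$ also has cardinality and dimension quantifiers [Sh:c, XIII, 1.2]. We use them only to express the dimension of a definable set of realizations of a regular type.

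**1.2 Convention.** $T$ is complete, superstable and of any cardinality, and it has NDOP. Thus, if $E_0\subseteq E_1\cap E_2$, $E_1\downarrow_{E_0}E_2$, and $K$ is a-prime over $E_1E_2$, then $R(K)=R(E_1)\cup R(E_2)$.

**1.3 Claim.** *If $M,N$ are $\mathcal L_{\infty,\aleph_\epsilon}(\mathrm{d.q.})$-equivalent, then*

$\bigotimes$ *there is a nonempty family $F$, closed under restrictions, such that:*

- (a) *its members are elementary maps from subsets of $M$ into $N$;*
- (b) *their domains are $\epsilon$-finite;*
- (c) *for $f\in F$ and finite $a\in M$, $b\in N$, some $g\in F$ extends $f$ and has $\mathrm{acl}(a)\subseteq\mathrm{Dom}(g)$ and $\mathrm{acl}(b)\subseteq\mathrm{Rang}(g)$;*
- (d) *if $f\cup\{(a,b)\}\in F$ and $\mathrm{tp}(a/\mathrm{Dom}f)$ is stationary and regular, then*
$$\dim\{a'\in M:f\cup\{(a',b)\}\in F\}=\dim\{b'\in N:f\cup\{(a,b')\}\in F\}.$$

*Proof.* This is Karp's argument. Let $F$ consist of the maps with $\epsilon$-finite domain which preserve all formulas of the logic. It contains the empty map. Given an $\epsilon$-finite tuple in $M$ or $N$, a single formula picks out the tuples of $M$ and $N$ with the same type in the logic: take the conjunction of one separating formula for each other tuple. Applying an existential quantifier to such a formula gives (c), and applying a dimension quantifier gives (d). $\square_{1.3}$

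**1.4 Theorem.** *Let $M,N$ be $\aleph_\epsilon$-saturated models of a complete superstable theory with NDOP.*

1) *If they are $\mathcal L_{\infty,\aleph_\epsilon}(\mathrm{d.q.})$-equivalent, then $M\cong N$.*

2) *If $\bigotimes$ holds, then $M\cong N$.*

Part (1) follows from part (2) and 1.3.

$$*\qquad*\qquad*$$

**Discussion.** We want to extend a partial isomorphism by a whole basis of one class at a time. A class $p$ first appears in $R(A)$ for some $\epsilon$-set $A$, and we can arrange that our map on $A$ is correct for $p$. But $p$ need not contain a type over $A$. By the time we have the parameters needed to treat $p$, the map has been extended with no regard to $p$. However, everything added in the meantime is orthogonal to $p$, and we shall show that this is enough.

For the next two facts see [Sh:c, IV, V §§1–3, X §1] or [P, Ch. 1, §4].

**1.5 Fact.** 1) If $Y\downarrow_XZ$, then $R(XY)\cap R(XZ)=R(X)$.

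2) Each $p\in R(X)$ is in $R(X_0)$ for some finite $X_0\subseteq X$, and is fixed by all automorphisms over $\mathrm{acl}(X)$. So an elementary map defined on $\mathrm{acl}(X)$ acts on $R(X)$.

3) If $Y/X\perp p$ and $Z/XY\perp p$, then $\mathrm{acl}(XYZ)/X\perp p$. The relation $Y/X\perp p$ has finite character in $Y$.

4) Two types over an algebraically closed set are orthogonal iff all their powers are almost orthogonal. Over an a-model, almost orthogonal types are orthogonal.

**1.6 Fact.** 1) Over every $X$ there is an a-prime model. Its finite tuples are a-isolated over $X$, and every elementary map from $X$ into an a-model extends to it. An a-isolated type over $X$ is realized in every a-model containing $X$. If $cd/X$ is a-isolated, so is $c/Xd$.

2) $Y$ dominates $E[Y]$ over $E$. Conversely, if $B$ dominates $Bc$ over $E$, then $c/EB$ is a-isolated.

3) Every class in $R(E)$ has a member in $S(E)$. Every nonalgebraic type over $E$ is domination equivalent to a finite product of regular types over $E$, and regular types in the same class are domination equivalent. If $r,s\in S(E)$ are domination equivalent and $E\subseteq M$, each realization of $r$ in $M$ is equidominant over $E$ with a realization of $s$ in $M$.

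4) Hence, for $E\subseteq M$, a regular $s\in S(E)$ is realized in $M$ iff $s\not\perp M/E$. If $E\ne M$, some regular $s\in S(E)$ is realized in $M$.

5) Regular types have weight one, and forking is a pregeometry on the realizations of a regular type. If $C\subseteq M$, $r\in S(C)$ is regular, and $I$ is a maximal Morley sequence of $r$ in $M$, then $r|CI\vdash r|M$.

**1.7 Definition.** 1) A class $p$ is *trivial* if, over any set, every pairwise independent family of elements with strong types in $p$ is independent. By 1.6(3) this is the usual triviality of any member of $p$.

2) A stationary type is *$p$-pure* if $p$ is the one and only class not orthogonal to it. It is *basic, of class $p$*, if it is $p$-pure and, in case $p$ is trivial, regular. In particular all regular types are basic.

3) Let $B\subseteq M$ and $r\in S(B)$. A *basis* of $r$ in $M$ is a Morley sequence $I\subseteq M$ of $r$ with $r|BI\vdash r|M$. For regular $r$ these are exactly the maximal Morley sequences in $M$.

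We note two consequences of triviality. For $r\in S(B)$ in a trivial class, forking over $B$ is an equivalence relation on $r(M)$. We call its blocks *points*; the bases are the sets meeting each point exactly once. Also, by 1.5(4), two types in the same trivial class, over the same algebraically closed set, are not almost orthogonal.

**1.8 Claim.** 1) *If $b\notin\mathrm{acl}(X)$, then $c/X$ is basic for some $c\in\mathrm{acl}(Xb)$.*

2) *If $c/X$ is $p$-pure and $p$ is nontrivial, then $R(Xc)=R(X)$.*

3) *Every $p$-pure type over an $\epsilon$-set in $M$ has a basis in $M$. The size of a basis is an infinite cardinal $\dim(p,M)$ depending only on $p$ and $M$.*

The proof is in §2.

**1.9 Claim.** 1) *If $\{Y_i\}$ is a nonempty independent family over $X$, then $R(X\cup\bigcup_iY_i)=\bigcup_iR(XY_i)$.*

2) *Let $I,J$ be disjoint parts of a Morley sequence over $A$, with $I$ infinite. If $E$ is a-prime over $AI$, then $J\downarrow_AE$.*

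3) *If $A\subseteq D$ and $b$ is finite, there is $E$ with $A\subseteq E\subseteq D$ and $E\downarrow_Ab$.*

*Proof.* 1) By 1.5(2) and induction it suffices to treat two sets $Y,Z\supseteq X$. Choose $E\supseteq X$ with $E\downarrow_XYZ$. By domination $E[Y]\downarrow_EE[Z]$. So by NDOP a given $q\in R(YZ)$ lies in, say, $R(E[Y])$. Since $E[Y]\downarrow_YZ$, 1.5(1) gives $q\in R(Y)$.

2) Let $\bar c\subseteq J$ and $d\in E$ be finite. Choose a finite $I_0\subseteq I$ with $d/AI_0\vdash d/AI$. Some automorphism over $\mathrm{acl}(AI_0)$ sends $\bar c$ into $I\setminus I_0$. By isolation, the image of $d$ is independent from $I$ over $AI_0$. So $d\downarrow_{AI_0}\bar c$, and hence $d\downarrow_A\bar c$.

3) We may assume $b\notin A$. Take an infinite Morley sequence $I\subseteq D$ of $b/A$. After deleting finitely many members, $I\downarrow_Ab$. Now apply (2) with $E\subseteq D$. $\square_{1.9}$

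$$*\qquad*\qquad*$$

**1.10 Definition.** Let $p\in R(A)$.

1) $\mathrm{Cone}(p,A)$ consists of the last terms of the sequences $p=p_0,\dots,p_n$ ($n\ge0$) for which there are $\epsilon$-sets $C_i\supseteq A$ and elements $c_i$, anywhere in $\mathfrak C^{\rm eq}$, with
$$c_i/C_i\in p_i,\qquad p_{i+1}\in R(C_ic_i)\setminus R(C_i)\qquad(i<n).$$
Every member of the cone other than $p$ is orthogonal to $A$.

2) Let $A\subseteq M$ and let $f:A\to N$ be elementary. We call $f$ *$p$-good* (from $M$ to $N$) if it belongs to a family $G$ with the following properties. The members of $G$ are elementary maps extending $f$, from $\epsilon$-sets in $M$ into $N$. For each $g\in G$, with domain $C$:

- (a) $g$ extends within $G$ to any larger $\epsilon$-set in $M$;
- (b) if $r\in S(C)$ belongs to $q\in\mathrm{Cone}(p,A)$, then $\dim(q,M)=\dim(g(q),N)$;
- (c) if moreover $q$ is trivial and $I$ is a basis of $r$ in $M$, there are extensions $g_c\in G$ of $g$ with domain $\mathrm{acl}(Cc)$, for $c\in I$, such that $c\mapsto g_c(c)$ is a bijection onto a basis of $g(r)$ in $N$.

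**1.11 Observation.** 1) *Suppose $G$ witnesses that $f:A\to N$ is $p$-good. Then $\dim(p,M)=\dim(f(p),N)$. Each $g\in G$ is $q$-good for all $q\in R(\mathrm{Dom}\,g)\cap\mathrm{Cone}(p,A)$.*

2) *If $f$ is $p$-good from $M$ to $N$, and $f'$, with domain $\mathrm{Rang}(f)$, is $f(p)$-good from $N$ to $N'$, then $f'f$ is $p$-good.*

3) *If $G$ satisfies (a) and is closed under restriction to $\epsilon$-sets containing $A$, it suffices to check (c) for one basis of $r$.*

*Proof.* 1) For the dimensions, extend $f$ to an $\epsilon$-set carrying a member of $p$ and use (b). For the second assertion, use the members of $G$ extending $g$, noting that $\mathrm{Cone}(q,\mathrm{Dom}\,g)\subseteq\mathrm{Cone}(p,A)$.

2) Use all composites $g'g$ of members of the two witnessing families with $\mathrm{Dom}(g')=\mathrm{Rang}(g)$. Automorphisms carry cones to cones, so each clause can be applied first to $g$ and then to $g'$.

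3) Suppose (c) holds for $I$, and let $J$ be another basis. For $d\in J$ take the $c\in I$ in the same point. Extend $g_c$ to $\mathrm{acl}(Ccd)$ and restrict to $\mathrm{acl}(Cd)$. The image of $d$ lies in the point of $g_c(c)$, so these images again meet each point once. $\square_{1.11}$

**1.12 Claim.** *If $F$ is as in $\bigotimes$ and $f\in F$ has domain $A$, then $f$ is $p$-good for every $p\in R(A)$.*

*Proof.* Let $G$ consist of the extensions of $f$ in $F$ whose domains are $\epsilon$-sets. Clause (a) is clear. Fix $g\in G$ with domain $C$, and a regular $r\in S(C)$. Put $r'=g(r)$. Call $a\in r(M)$ and $b\in r'(N)$ *partners* if $g\cup\{(a,b)\}\in F$. Every element on either side has a partner.

*Clause (b).* Let $I$ be a basis of $r$ in $M$. By $\bigotimes$(d), the partners of any one element of $I$ have dimension at most $|I|$. As $I$ is infinite, the set $W$ of all partners of elements of $I$ has dimension at most $|I|$.

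Given $b\in r'(N)$, extend $g$ in $F$ so that $b$ has a preimage $a$. Extend again so that the domain includes a finite subset of $I$ on which $a$ depends. This shows that $b$ depends on $W$. So $r'(N)$ has dimension at most $|I|$. The opposite inequality is symmetric.

*Clause (c).* Join a point $x$ of $r(M)$ to a point $y$ of $r'(N)$ if some $a\in x$ and $b\in y$ are partners. In that case every $a'\in x$ has a partner in $y$: extend $g\cup\{(a,b)\}$ to $a'$ and restrict. The same holds with the sides exchanged. So the degree of a point is the dimension of the set of partners of any of its elements. By $\bigotimes$(d), adjacent points have equal degrees.

Thus each component of this bipartite graph is regular, of some degree $\kappa\ge1$, and so has a perfect matching. For finite $\kappa$ this is the König–Valkó theorem [KV]. (Hall's condition holds on both sides; apply compactness and the Cantor–Bernstein argument.) For infinite $\kappa$ the component has $\kappa$ vertices, and we match them one at a time in order type $\kappa$.

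Now give each $c\in I$ a partner $c'$ in the point matched with its own, and extend $g\cup\{(c,c')\}$ to $\mathrm{acl}(Cc)$ within $F$. $\square_{1.12}$

**1.13 Claim.** *Suppose $A\subseteq B\subseteq N$, $p\in R(A)$ and $B/A\perp p$. There is $D$ with $A\subseteq D\subseteq N$ and $D\downarrow_AB$ such that:*

- (a) *every finite tuple of $N$ is a-isolated over $DB$;*
- (b) *if $q\in R(N)\cap\mathrm{Cone}(p,A)$, then $q\in R(D)$, and $N/K\perp q$ whenever $D\subseteq K\subseteq N$.*

*Proof.* By 1.9(3) and Zorn's lemma there is a maximal a-model $D$ with $A\subseteq D\subseteq N$ and $D\downarrow_AB$. Since $e$ dominates $D[e]$ over $D$,

$(*)$ if $e\in N$ and $e\downarrow_DB$, then $e\in D$.

(a) Take $K=D[B]\subseteq N$ and $c\in N$. By $(*)$, $N$ omits $s|K$ for every regular $s\in S(D)$. So $c/K\perp D$, by 1.6(3),(4). If $z\downarrow_DB$, then $z\downarrow_DK$, hence $z\downarrow_Kc$, hence $z\downarrow_DBc$. Now apply 1.6(2).

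(b) Let $p_i,C_i,c_i$ be as in 1.10(1), with $p_n=q$. Every $p_i$ is orthogonal to $B/A$. By 1.9(3), choose $E_0$ with $A\subseteq E_0\subseteq D$, independent over $A$ from all the $C_ic_i$. By induction on $i\le n$ we find $E_i\supseteq E_0$ such that

$(**)$ $p_i\in R(E_i)$, and every realization of $B/E_0$ is independent from $E_i$ over $E_0$.

This holds for $i=0$. Let $E_i$ be given, with $i<n$. Automorphisms over $\mathrm{acl}(E_0C_i)$ fix $p_i$ and preserve $(**)$, so we may assume $E_i\downarrow_{E_0C_i}c_i$. Then $c_i\downarrow_{C_i}E_i$. Choose $E\supseteq E_iC_i$ with $c_i\downarrow_{C_i}E$. By 1.5(1), $p_{i+1}\notin R(E)$.

Take $s\in S(E_i)$ in $p_i$, let $e$ realize $s|E$, and put $E_{i+1}=E_i[e]$. Then $E_{i+1}\downarrow_{E_i}E$. An a-prime model over $EE_{i+1}$ realizes $c_i/E$, by 1.6(4). After moving it, together with $e$ and $E_{i+1}$, by an automorphism over $E$, we may assume that it contains $c_i$. Now NDOP gives $p_{i+1}\in R(E_{i+1})$.

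If $B'$ realizes $B/E_0$, then $B'/E_i$ is parallel to $B/A$, hence orthogonal to $s$. So $B'\downarrow_{E_i}e$, and therefore $B'\downarrow_{E_i}E_{i+1}$. This completes the induction.

Next choose a finite $d\in N$ with $q\in R(d)$, and let $E'=E_0[B]$. By (a), an a-prime model over $DE'$ realizes $d/DB$. After moving it and $E'$ over $\mathrm{acl}(DB)$, we may assume that it contains $d$. By domination,
$$E'\downarrow_{E_0}D\qquad\text{and}\qquad E'\downarrow_{E_0}E_n.$$
By NDOP, $q\in R(D)$ or $q\in R(E')$. In the second case $q\in R(E')\cap R(E_n)=R(E_0)$. So $q\in R(D)$ in both cases.

Finally take $s\in S(D)$ in $q$. As $s\perp B/D$, $(*)$ shows that $N$ omits $s$. So $N$ omits $s|K$ whenever $D\subseteq K\subseteq N$, and 1.6(4) gives $N/K\perp q$. $\square_{1.13}$

**1.14 Main Claim.** *Suppose $f:A\to N$ is $p$-good, $A\subseteq B\subseteq M$, and $B/A\perp p$. Then every elementary $h:B\to N$ extending $f$ is $p$-good.*

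*Proof.* By 1.11(1), $f$ has some $p$-good extension $h_0$ with domain $B$. By 1.11(2), it suffices to show that $hh_0^{-1}$ is $f(p)$-good from $N$ to $N$. So, changing notation, we may assume that $M=N$ and that $h$ is the identity on $A$. We can factor $h$ through a third copy of $B$ in $N$, independent from $B\cup h(B)$ over $A$. So we may also assume $B\downarrow_Ah(B)$.

Now $h\cup h^{-1}$ is elementary. Extend it to an elementary permutation $\sigma$ of $B^*=\mathrm{acl}(B\cup h(B))$. We have $B^*/A\perp p$, so let $D$ be given by 1.13 for $B^*$. As $D\downarrow_AB^*$, the map $\sigma\cup\mathrm{id}_D$ is elementary.

Let $G$ consist of all maps $g\supseteq h$, from $\epsilon$-sets in $N$ into $N$, such that $g\cup\sigma\cup\mathrm{id}_D$ is an elementary map. Fix $g\in G$ with domain $C$.

Every $c\in N$ is a-isolated over $DB^*C$, by 1.13(a) and 1.6(1). So the image of its strong type is realized in $N$. This gives clause (a) of 1.10(2).

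Let $r\in S(C)$ belong to $q\in\mathrm{Cone}(p,B)\subseteq\mathrm{Cone}(p,A)$. Take $K\subseteq N$ a-prime over $DB^*C$, and extend $g\cup\sigma\cup\mathrm{id}_D$ to an elementary $\rho:K\to N$. By 1.13(b), $q\in R(D)$. So $g(q)=\rho(q)=q$, which gives clause (b).

Let $I$ be a basis of $r$ in $K$. Then $\rho(I)$ is a basis of $g(r)$ in $\rho(K)$. Both $N/K$ and $N/\rho(K)$ are orthogonal to $q$, so $I$ and $\rho(I)$ are bases in $N$. The restrictions of $\rho$ to the sets $\mathrm{acl}(Cc)$, $c\in I$, belong to $G$. By 1.11(3), clause (c) follows. $\square_{1.14}$

$$*\qquad*\qquad*$$

For the rest of this section, $M,N,F$ are as in $\bigotimes$.

**1.15 Definition.** An *approximation* is a triple $(X,f,P)$, where $X\subseteq M$ is algebraically closed, $f:X\to N$ is elementary, $P\subseteq R(X)$, and:

- $(\alpha)$ for $p\in P$ there is a basic $r\in S(X)$ of class $p$ with $r\vdash r|M$ and $f(r)\vdash f(r)|N$;
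- $(\beta)$ for $p\in R(X)\setminus P$ there is $A\subseteq X$ such that $p\in R(A)$, $X/A\perp p$, and $f{\restriction}A$ is $p$-good;
- $(\gamma)$ for every class $p\notin P$, each finite subset of $X$ lies in some $B\subseteq X$ with $X/B\perp p$.

Put $(X,f,P)\le(X',f',P')$ if $f\subseteq f'$, $P\subseteq P'$, and $X'/X\perp p$ for all $p\notin P'$.

Thus $P$ is the set of classes already dealt with.

**1.16 Observation.** 1) *There is a maximal approximation.*

2) *Let $(X,f,P)$ be an approximation, let $r\in S(X)$ be $p$-pure, and let $I\subseteq M$ be a Morley sequence of $r$. Put $X'=\mathrm{acl}(XI)$ and $P'=P\cup\{p\}$, and let $f':X'\to N$ be an elementary extension of $f$. Suppose $(X',f',P')$ satisfies $(\alpha)$ for $p$, and $(\beta)$ for the classes in $R(X')\setminus R(X)$. Then it is an approximation above $(X,f,P)$.*

*Proof.* 1) Some $f\in F$ has domain $\mathrm{acl}(\emptyset)$, and $(\mathrm{acl}(\emptyset),f,\emptyset)$ is an approximation by 1.12. A witness to $(\alpha)$ passes to a larger domain by nonforking extension. Witnesses to $(\beta)$ and $(\gamma)$ for a class $q$ remain witnesses when $X$ grows to $X'$ with $X'/X\perp q$, by 1.5(3). The same fact shows that $\le$ is transitive and that the union of a chain is an upper bound for it. Apply Zorn's lemma.

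2) Let $q\notin P'$. Then $X'/X\perp q$, so by the remarks just made only $(\gamma)$ needs proof. Any finite subset of $X'$ lies in a set $B'=\mathrm{acl}(BI_0)$, where $I_0\subseteq I$ is finite, $B\subseteq X$, $X/B\perp q$, and $r$ does not fork over $B$. As $X\downarrow_BB'$, we have $X/B'\perp q$. Also $I/XB'\perp q$. Hence $X'/B'\perp q$. $\square_{1.16}$

**1.17 Proof of Theorem 1.4.** Let $(X,f,P)$ be a maximal approximation.

*Step 1: the class $p$ of any basic $r\in S(X)$ belongs to $P$.*

Suppose not, and take $A$ as in $(\beta)$. By $(\gamma)$, choose $B$ with $A\subseteq B\subseteq X$ and $X/B\perp p$, over which $r$ does not fork. Since $B/A\perp p$, the map $g=f{\restriction}B$ is $p$-good by 1.14.

Let $I$ be a basis of $r|B$ in $M$. There are elementary maps $g_c:\mathrm{acl}(Bc)\to N$ extending $g$, for $c\in I$, such that:

- $c\mapsto g_c(c)$ is a bijection onto a basis $I'$ of $g(r|B)$ in $N$;
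- $g_c$ is $q$-good for every $q\in R(Bc)\setminus R(B)$.

For trivial $p$ this follows from clause (c) of 1.10(2) and from 1.11(1), since every such $q$ is in $\mathrm{Cone}(p,B)$. For nontrivial $p$ there is no such $q$, by 1.8(2). Bases on the two sides have the same size by 1.8(3) and 1.11(1), and any bijection between them will do.

Since $X/B\perp p$, we have $I\downarrow_BX$, and likewise $I'\downarrow_{f(B)}f(X)$. By stationarity, $f\cup\bigcup_cg_c$ is elementary. Extend it to a map $f'$ on $X'=\mathrm{acl}(XI)$. As $I$ and $I'$ are bases, $r|X'$ witnesses $(\alpha)$ for $p$.

Let $q\in R(X')\setminus R(X)$. By 1.9(1), $q\in R(Bc)\setminus R(B)$ for some $c\in I$. The set $X\cup(I\setminus\{c\})$ is independent from $c$ over $B$, and $q\perp B$, so $X'/Bc\perp q$. As $g_c$ is $q$-good, $\mathrm{acl}(Bc)$ witnesses $(\beta)$ for $q$. By 1.16(2), this contradicts maximality.

*Step 2: $X$ is an a-model.*

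Let $K\subseteq M$ be a-prime over $X$, and suppose $K\neq X$. By 1.8(1), some $c\in K$ has basic type over $X$. Its class $p$ is in $P$ by Step 1, and the type $r$ given by $(\alpha)$ is almost orthogonal to $c/X$. If $p$ were trivial, both types would belong to $p$, which is impossible by the remark after 1.7. So $p$ is nontrivial, and $R(Xc)=R(X)$ by 1.8(2).

As $c/X$ is a-isolated, $f$ extends to an elementary map from $\mathrm{acl}(Xc)$ into $N$. Now 1.16(2), with $I=\{c\}$, contradicts maximality.

*Step 3: $X=M$ and $f(X)=N$.*

Both $X$ and $f(X)$ are a-models. By Step 1 and 1.6(3), $P=R(X)$. By $(\alpha)$ and 1.5(4), $M/X$ is orthogonal to every class in $R(X)$, and $N/f(X)$ is orthogonal to every class in $R(f(X))$. By 1.6(4), $f$ is an isomorphism from $M$ onto $N$. $\square_{1.4}$

## §2 Pure types

It remains to prove 1.8. Besides 1.5, 1.6 and 1.9, we use two classical results.

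**2.1 Fact.** 1) [Sh:c, V, 4.11] If $b\notin\mathrm{acl}(X)$, there is $b'\in\mathrm{acl}(Xb)\setminus\mathrm{acl}(X)$ with $b'/X$ semi-regular. In particular $b'/X$ is $p$-pure for some $p$.

2) [Sh:c, X, 7.2] Under NDOP, a nontrivial regular type has depth zero. That is, if $e/E$ is regular and nontrivial, then $R(E[e])=R(E)$.

*Proof of 1.8(1).* We may assume that $X$ is algebraically closed and, by 2.1(1), that $b/X$ is $p$-pure. If $p$ is nontrivial we are done, so let $p$ be trivial.

Take $E\supseteq X$ with $E\downarrow_Xb$, and take $e$ with $e/E\in p$ which forks with $b$ over $E$. The canonical base of $Ee/Xb$ has an element $c\notin X$. As $c\in\mathrm{acl}(Xb)$, the type $c/X$ is $p$-pure. We show that it is regular.

Let $(E_je_j)_{j<\omega}$ be a Morley sequence of $Ee/Xb$. Put $Y=\bigcup_jE_j$ and $\bar e=(e_j)_{j<\omega}$, so that $c\in\mathrm{acl}(Y\bar e)$. For each $j$, the set $\bigcup_{i\ne j}E_i$ is independent from $bE_je_j$ over $X$. It follows that $Y\downarrow_Xb$, that $e_j/Y\in p$, and that $e_j$ forks with $b$ over $Y$. By superstability the $e_j$ are not independent over $Y$. By triviality two of them fork over $Y$, and by indiscernibility any two do.

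Choose $K\supseteq Y$ with $K\downarrow_Yb\bar e$. The $e_j$ are equidominant over $K$, so by regularity and 1.5(3),

$(*)$ if $Z\supseteq K$ and $e_0$ forks with $Z$ over $K$, then $\bar e/Z\perp p$, and hence $c/Z\perp p$.

Over $K$, the element $c$ is equidominant with an independent tuple $d_1,\dots,d_m$ of realizations of types in $p$. By $(*)$ for $Z=Ke_0$, every $d_i$ forks with $e_0$ over $K$. So $m=1$, and $c$ is equidominant with $e_0$ over $K$. Now $(*)$ says that every forking extension of $c/K$ is orthogonal to $p$, hence to $c/K$. So $c/K$ is regular, and so is the parallel type $c/X$.

*Proof of 1.8(2).* Take $E_0\supseteq X$ with $E_0\downarrow_Xc$. Then $c/E_0$ is domination equivalent to $s^{(n)}$ for some $s\in S(E_0)$ in $p$. For $i<n$ let $E_{i+1}=E_i[e_i]$, where $e_i$ realizes $s|E_i$. By 2.1(2), $R(E_n)=R(E_0)$. By 1.6(3), $E_n$ realizes $c/E_0$, so we may assume $c\in E_n$. Thus $R(Xc)\subseteq R(E_0)$, and 1.5(1) gives $R(Xc)=R(X)$.

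*Proof of 1.8(3).* Let $r\in S(B)$ be $p$-pure, with $B\subseteq M$.

*Existence.* Split an infinite Morley sequence of $r$ in $M$ into infinite parts $I_0,I_1$, and let $E\subseteq M$ be a-prime over $BI_0$. The type $r|E$ is domination equivalent to $s^{(n)}$ for some $s\in S(E)$ in $p$. Let $J$ be a maximal Morley sequence of $s$ in $M$. It is infinite, because $I_1$ is a Morley sequence of $r|E$ by 1.9(2).

Partition $J$ into $n$-tuples, and replace each by an equidominant realization of $r|E$ in $M$. This gives a Morley sequence $I_2$ of $r|E$, equidominant with $J$ over $E$. Let $K=E[I_2]\subseteq M$. By the maximality of $J$, $M$ omits $s|K$, so $M/K\perp p$.

Let $d$ realize $r|BI_0I_2$. By 1.9(2), $I_2d\downarrow_BE$, so $d\downarrow_BEI_2$. Domination gives $d\downarrow_BK$, and orthogonality then gives $d\downarrow_BM$. Hence $I_0\cup I_2$ is a basis.

*Size.* Let $I$ be a basis of $r$ in $M$. It is a maximal Morley sequence in $M$, so it is infinite. Let $s\in S(B')$ be any $p$-pure type with $B'\subseteq M$, and let $J$ be a basis of $s$ in $M$. By symmetry it suffices to prove $|J|\le|I|$.

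By 1.6(3), for some $n$, a realization $\bar e$ of $s^{(n)}|M$ dominates over $M$ a realization $c$ of $r|M$. Choose $C\subseteq M$ containing $BB'$ with $c\bar e\downarrow_CM$. Then $\bar e$ dominates $c$ over $C$. If $|J|>|I|$, local character gives $\bar e'\subseteq J$ realizing $s^{(n)}|CI$. Choose $c'\in M$ such that $c'\bar e'$ realizes $c\bar e/C$. Then $c'$ realizes $r|CI$, contradicting the maximality of $I$. $\square_{1.8}$

## Appendix

The statement of $\bigotimes$ in the 1996 version of [Sh 401] leaves two requirements implicit: that $F$ is nonempty, and that it is closed under restrictions. The second is written out where the theorem is quoted in [ShSh, §4.1].

Both are needed. The empty family satisfies (a)–(d) for any $M,N$. So does the family of all elementary maps between $\epsilon$-sets of two a-models. For that family (d) is vacuous, since in $\mathfrak C^{\rm eq}$ a set $X\cup\{a\}$ with $a\notin\mathrm{acl}(X)$ is never algebraically closed.

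Instead of closure under restrictions, one may read "$\in F$" in (d) as "is contained in a member of $F$". Closing such a family under restrictions gives a family as in 1.3, so Theorem 1.4 covers this reading too.

## References

[BH] E. Bouscaren and E. Hrushovski. Classifiable theories without finitary invariants. *Annals of Pure and Applied Logic*, 142, 2006.

[KV] D. König and S. Valkó. Über mehrdeutige Abbildungen von Mengen. *Mathematische Annalen*, 95, 1926.

[LSh] M. C. Laskowski and S. Shelah. **P**-NDOP and **P**-decompositions of $\aleph_\epsilon$-saturated models of superstable theories. arXiv:1206.6028.

[P] A. Pillay. *Geometric Stability Theory*. Oxford University Press, 1996.

[ShSh] Z. Shami and S. Shelah. Rigid $\aleph_\epsilon$-saturated models of superstable theories. arXiv:math/9908158.

[Sh:c] S. Shelah. *Classification Theory and the Number of Nonisomorphic Models*, second edition. North-Holland, 1990.

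[Sh 401] S. Shelah. Characterizing an $\aleph_\epsilon$-saturated model of superstable NDOP theories by its $\mathbb L_{\infty,\aleph_\epsilon}$-theory. *Israel Journal of Mathematics*, 140:61–111, 2004. References here are to the 1996 version, arXiv:math/9609215.
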